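\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Limit shapes for internal aggregation and sandpiles\\ in cones with absorbing walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study internal diffusion-limited aggregation, rotor-router aggregation, and the divisible and Abelian sandpiles, when mass $n$ is released at a fixed site of a cone in $\Z^d$, $d\ge2$, and is destroyed at the walls. We prove that each model has a deterministic limit on the scale $n^{1/(d+p)}$, where $p$ is the degree of the positive harmonic function of the cone. The first three models share one limit, given by an obstacle problem with a multipole singularity at the apex. For planar wedges of every angle, including the slit plane, and also when one side is reflecting, we identify this limit as an explicit self-similar Hele-Shaw shape. This proves the convergence conjectured by Etingof after simulations of Levine and Peres. For the Abelian sandpile we obtain the growth exponents predicted by Sadhu and Dhar.
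\end{abstract}

\section{Introduction}

In an internal aggregation model, mass is released at a site of $\Z^d$ and spreads by a local rule until it finds room to settle. In internal diffusion-limited aggregation (IDLA) the particles perform random walks, and in rotor-router aggregation they follow a deterministic imitation of random walk. In the divisible and Abelian sandpiles, overloaded sites share their mass among their neighbours.

When no mass is lost, all four models have scaling limits on the scale $n^{1/d}$. The limit is a ball for IDLA \cite{lbg}, with at most logarithmic fluctuations \cite{ag,jls}, and also for the rotor-router model and the divisible sandpile \cite{lp1}. With several sources these three models converge to the solution of an obstacle problem \cite{lp2}. The Abelian sandpile converges to a lattice-dependent pattern \cite{ps}.

Here we ask what happens when the source lies beside an absorbing half-line or, more generally, inside a cone with absorbing walls. Nearly all of the mass is then destroyed, and the cluster is built from the vanishing fraction that escapes.

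The question arose in two places. Levine and Peres \cite{lp2} simulated planar aggregation with the rules altered on a half-axis, and found non-circular shapes. Etingof \cite{et} proposed Hele-Shaw flows as the scaling limits. He computed their shapes by conformal mapping, for an angle with two absorbing sides and for an angle with one absorbing and one reflecting side. The shapes fit the simulations closely, but convergence of the lattice models remained conjectural. Separately, Sadhu and Dhar \cite{sd} studied Abelian sandpiles with lines of sinks. Assuming that the pattern has a scaling limit, they derived the diameter $n^{1/(2+\pi/\omega)}$ in a wedge of opening $\omega$, and $n^{1/6}$ in an octant.

Our results fall into two parts. We first prove convergence for all four models, in every dimension, for a class of cones that need be neither convex nor smooth. We then show that in a planar wedge the limit of the first three models is the Hele-Shaw shape. We know of no earlier proof of convergence in this setting, even for a half-plane. In \cite{lp2}, and in the work of Bou-Rabee \cite{br} on sandpiles in domains with open boundary, the initial mass is comparable to the final volume. In our problem it is larger by a power of $n$, and it starts at bounded distance from the sinks.

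The proofs use the \emph{odometer}, which records how much mass each site emits. As in \cite{lp2}, we show that it converges to the solution of a free boundary problem. Two estimates do most of the work. One is an asymptotic formula for the Green function of the killed walk, which fixes the scale and the singularity at the apex. For walks killed on leaving a convex cone such formulae are known \cite{drtw}, building on \cite{dw}. We need slits and partially absorbing walls as well, and give a direct proof. The other estimate says that an odometer that is small on a large ball vanishes at its centre. It replaces the `thin tentacles' bound of \cite{jls}, holds for an arbitrary arrangement of sinks, and has a single proof for all four models. For uniqueness of the Abelian limit we adapt the gluing argument of Pegden and Smart \cite{ps}; see also \cite{lps}.

\section{Results and discussion}\label{results}

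Fix $d\ge2$. We write $B(x,r)$ for an open Euclidean ball, $[x]$ for a site nearest to $x$, and $|D|$ for Lebesgue measure. Edges $e=(e_-,e_+)$ of the lattice are directed. Let $K\subset\R^d\setminus\{0\}$ be a non-empty open cone, so that $\lambda K=K$ for all $\lambda>0$. Let $\E$ be a set of edges, called \emph{absorbing}, and let $o$ be a site, the \emph{source}. We make three assumptions.

\begin{itemize}
\item[(A1)] $K$ is connected, $K^c\neq\{0\}$, and $|\partial K|=0$. There is $c_0>0$ such that, for all $y\in K^c$ and $0<r\le|y|$, the set $K^c\cap B(y,r)$ contains a flat $(d-1)$-dimensional disc of radius $c_0r$.
\item[(A2)] There is $b<\infty$ such that both ends of every edge of $\E$ are within distance $b$ of $K^c$, and every point of $K^c$ is within distance $b$ of an edge of $\E$.
\item[(A3)] For some closed cone $K_0\subset K\cup\{0\}$, infinitely many sites of $K_0$ can be reached from $o$ by directed paths that avoid $\E$.
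\end{itemize}

Condition (A1) holds for convex cones, Lipschitz cones, and all planar wedges, including the slit plane. The basic example for (A2) is the set of edges that meet $K^c$. Another is a slit that destroys particles crossing it in one direction only. Condition (A3) says that the source is not sealed off.

The lattice is initially empty. In each model, mass sent along an edge of $\E$ is destroyed.
\begin{itemize}
\item \emph{IDLA.} In turn, $n$ particles start from $o$. A particle at an unoccupied site settles there. At an occupied site it leaves by one of the $2d$ edges, chosen uniformly and independently.
\item \emph{Rotor-router aggregation.} The rule is the same, except that each site uses its $2d$ edges in cyclic order. The order and the first edge are arbitrary and may depend on the site.
\item \emph{Divisible sandpile.} Mass $n$ is placed at $o$. A site with mass above $1$ topples by sending the excess in equal parts along its $2d$ edges. We examine every site infinitely often and pass to the limit.
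\item \emph{Abelian sandpile.} There are $n$ grains at $o$. A site with at least $2d$ grains topples by sending one along each edge. We continue until no site can topple.
\end{itemize}
Let $A_n$ be the set of sites that ever hold mass, and let $\eta_n(x)$ be the final mass at $x$. The odometer $u_n(x)$ is the total mass emitted from $x$, divided by $2d$. For a bounded open set $D$ and numbers $R_n\to\infty$, we write $A_n/R_n\to D$ if, for every $\eps>0$ and all large $n$,
\[
\{x\in\Z^d:\operatorname{dist}(x/R_n,D^c)\ge\eps\}\subset A_n\subset\{x\in\Z^d:\operatorname{dist}(x/R_n,D)\le\eps\}.
\]

Let $\Sigma$ be the intersection of $K$ with the unit sphere. Let $\lambda_1>0$ be its first Dirichlet eigenvalue and $m>0$ the corresponding eigenfunction, normalized in $L^2(\Sigma)$. Define $p>0$, $q$ and $H$ by
\[
p(p+d-2)=\lambda_1,\qquad q=p+d-2,\qquad H(x)=|x|^{-q}m(x/|x|)\quad(x\in K),
\]
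with $H=0$ off $K$. Thus $H$ is harmonic in $K$ and has a pole at the apex. For $k>0$, call a continuous function $w:\R^d\setminus\{0\}\to[0,\infty)$ \emph{$k$-admissible} if it has bounded support, vanishes off $K$, and $w-kH$ is bounded. The limiting obstacle problem is
\begin{equation}\label{obs}
\Delta w=\1_{\{w>0\}}\quad\text{in }K,
\end{equation}
understood in the sense of distributions.

\begin{theorem}\label{main}
Suppose that (A1)--(A3) hold. Then (\ref{obs}) has exactly one $1$-admissible solution $w$. The set $D=\{w>0\}$ is non-empty and bounded, and $\lambda D\subset D$ for $0<\lambda<1$. There is $a=a(K,\E,o)\in(0,\infty)$ such that, with
\begin{equation}\label{scale}
R_n=(an)^{1/(d+p)},
\end{equation}
the following hold for rotor-router aggregation, for the divisible sandpile, and a.s.\ for IDLA:
\begin{itemize}
\item[(i)] $R_n^{-2}u_n([R_nx])\to w(x)$ uniformly on $\{|x|\ge\rho\}$, for every $\rho>0$;
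\item[(ii)] $A_n/R_n\to D$;
\item[(iii)] the surviving mass satisfies $\sum_x\eta_n(x)\sim|D|R_n^d$.
\end{itemize}
\end{theorem}

The details of the walls and the position of the source therefore affect only the constant $a$. The Abelian sandpile has its own limit on the same scale.

\begin{theorem}\label{abelian}
Suppose that (A1)--(A3) hold, and define $R_n$ by (\ref{scale}). There is a $1$-admissible function $w_*$, depending only on $K$, such that the Abelian sandpile satisfies (i) and (ii) of Theorem \ref{main} with $w_*$ and $\{w_*>0\}$ in place of $w$ and $D$. Moreover, $\eta_n([R_n\,\cdot\,])\to\1_K\Delta w_*$ weak-$*$ in $L^\infty$.
\end{theorem}

\noindent\textbf{Remarks.} (a) A wedge of opening $\omega$ has $p=\pi/\omega$, and an octant has $p=3$. Theorem \ref{abelian} thus gives the exponents of \cite{sd}, and the scaling limit assumed there, for the standard sandpile on an empty background. We do not treat the directed lattices and non-empty backgrounds simulated in \cite{sd}.

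\noindent(b) In the two particle models, returning each destroyed particle to $o$ changes only the clock. The cluster of $N$ settled particles, divided by $(N/|D|)^{1/d}$, converges to $D$.

\medskip
In the plane $D$ can be computed. Identify $\R^2$ with $\mathbb C$ and let $\varphi$ be the polar angle. For $\alpha>0$ put $\beta=2\alpha/\pi$ and
\begin{equation}\label{F}
F(\zeta)=\int_{-1}^1\frac{(1-t^2)^\beta}{(\zeta-it)^\beta}\ud t\qquad(\re\zeta>0),
\end{equation}
using the principal branch.

\begin{theorem}\label{wedge}
Let $K=\{|\varphi|<\alpha\}$ with $0<\alpha\le\pi$, so that $p=\pi/(2\alpha)$. Then $F$ maps the half-plane $\{\re\zeta>0\}$ conformally onto a dilate of the set $D$ of Theorem \ref{main}.
\end{theorem}

For the half-plane, $F(\zeta)=2(1+\zeta^2)\arctan(1/\zeta)-2\zeta$. For the slit plane,
\[
F(\zeta)=\tfrac83(3\zeta^2+2)-8\zeta(1+\zeta^2)\arctan(1/\zeta).
\]
In the latter case the radius has order $n^{2/5}$. Since $F(0)=16/3$ and $F(\pm i)=-8/3$, the free boundary meets the slit at exactly half the distance that it reaches in the opposite direction.

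Our last result allows one side to reflect. Let $0<\alpha\le2\pi$, and run any of the models on the sites of $\Z^2+(\frac12,\frac12)$ with $0<\varphi<\alpha$. Mass sent across the side $\varphi=0$ is returned to the site that emitted it. Mass sent along an edge that meets the side $\varphi=\alpha$ is destroyed. When $\alpha=2\pi$, the two sides are the two faces of a slit. Assume that infinitely many sites along the reflecting side can be reached from $o$.

\begin{theorem}\label{mixed}
In this setting the conclusions of Theorems \ref{main} and \ref{abelian} hold with $d=2$ and $p=\pi/(2\alpha)$. The limits are the restrictions to $\{0<\varphi<\alpha\}$ of those for the doubled wedge $\{|\varphi|<\alpha\}$ defined in Section \ref{unfold}. For IDLA, rotor-router aggregation and the divisible sandpile, the limit shape is a dilate of $F(\{\re\zeta>0,\ \im\zeta<0\})$.
\end{theorem}

For a slit that absorbs on one face and reflects on the other, the radius has order $n^{4/9}$ and the surviving mass has order $n^{8/9}$.

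The self-similar flows in Theorems \ref{wedge} and \ref{mixed}, and their description by a differential equation for the conformal map, are those of Etingof \cite{et}. We parametrize them by a half-plane and verify directly the properties we need. What is new is that the lattice models converge to them. The order of the boundary fluctuations remains open.

Section \ref{prelim} contains preparatory material. Theorems \ref{main} and \ref{abelian} are proved in Section \ref{general}, and Theorems \ref{wedge} and \ref{mixed} in Section \ref{planar}.

\section{Preliminaries}\label{prelim}

\subsection{Unfolding a reflecting side}\label{unfold}

We arrange matters so that one argument covers both kinds of wall. In the setting of Theorems \ref{main} and \ref{abelian}, put $\X=\R^d$, $\LL=\Z^d$ and $\sigma=\1_{\{o\}}$.

In the setting of Theorem \ref{mixed}, which we call the \emph{folded case}, let $\X$ be the double cover of the plane branched at $0$. It carries the flat metric, and $\varphi\in\R/4\pi\Z$. Let $\LL$ be the preimage of $\Z^2+(\frac12,\frac12)$. The map $\iota:\varphi\mapsto-\varphi$ is an automorphism of the graph $\LL$ that fixes no site. Put $K=\{|\varphi|<\alpha\}$, let $\E$ consist of the edges meeting $K^c$, and put $\sigma=\1_{\{o,\iota o\}}$. Then (A1)--(A3) hold in $\X$, and $\Sigma$ is an arc of length $2\alpha$.

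Lift each move of the reflected model to a pair of mirror-image moves on $\LL$. A reflected move becomes an exchange of mass between $x$ and $\iota x$. In this way $u_n$, $\eta_n$ and $A_n$ become $\iota$-invariant objects on $\LL$. The lifted Abelian sandpile is the ordinary one on $\LL$ started from $n\sigma$.

Throughout Sections \ref{prelim} and \ref{general} we assume (A1)--(A3) and work in $\X$. We write $\bar x$ for the projection of $x$ to $\R^d$. In both cases a ball $B(x,r)$ with $r\le|x|$ is a Euclidean ball carrying a copy of the usual lattice. The constants $c,C\in(0,\infty)$ may change from line to line.

\subsection{Mass balance}

This subsection applies to any set of absorbing edges ($\iota$-invariant in the folded case). We drop the index $n$. Let $N(e)$ be the total mass sent along $e$, and put
\[
\theta(e)=N(e)-u(e_-).
\]
Then $\theta=0$ for both sandpiles, and $|\theta|\le1$ for the rotor-router model. Let $\nu(x)$ be $\eta(x)$ plus the mass destroyed on edges pointing to $x$. Thus $\nu\ge0$, $\sum\nu\le2n$, and
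\begin{equation}\label{flow}
\nu(x)=n\sigma(x)+\sum_{e_+=x}N(e)-\sum_{e_-=x}N(e).
\end{equation}
Write $\Delta_1f(x)=\sum_{y\sim x}(f(y)-f(x))$ and $\nabla f(e)=f(e_+)-f(e_-)$. If $f$ has finite support and vanishes at the sources, then (\ref{flow}) gives
\begin{equation}\label{weak}
\sum\nu f=\sum u\,\Delta_1f+\Theta(f),\qquad\text{where }\Theta(f)=\sum_e\theta(e)\nabla f(e).
\end{equation}

\begin{lemma}\label{trace}
In each model, if $u(x)>0$ and $x$ is not a source, then $\nu(x)+\sum_{y\sim x}\nu(y)\ge1$.
\end{lemma}

\begin{proof}
In the first three models $\eta(x)=1$. In the Abelian sandpile, $x$ received a grain along a non-absorbing edge from a neighbour $y$ that toppled. If $(x,y)$ is absorbing, then $\nu(y)\ge1$. If not, whichever of $x,y$ finishes toppling first later receives a grain from the other and keeps it.
\end{proof}

\subsection{Exit estimates and harmonic functions}

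Put $P(x,y)=1/(2d)$ if $(x,y)$ is a non-absorbing edge, and $P(x,y)=0$ otherwise. The transpose $P^\top$ describes simple random walk killed on the reversals of the edges of $\E$. We call this the \emph{reversed walk}. Write $\delta(x)=\operatorname{dist}(x,K^c)$.

\begin{lemma}\label{exit}
Let $Z$ be the reversed walk, or Brownian motion killed on $K^c$. There are $\gamma\in(0,1]$ and $C$ with the following properties.
\begin{itemize}
\item[(i)] If $1\le s\le|x|/2$, then $Z$, started at $x$, leaves $B(x,s)$ alive with probability at most $C((1+\delta(x))/s)^\gamma$.
\item[(ii)] If $1\le r\le r'$, then $Z$, started in one of the sets $\{|x|\le r\}$ and $\{|x|\ge r'\}$, reaches the other alive with probability at most $C(r/r')^\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
We iterate a bound that is uniform over dyadic scales, as is done for exit from wedges in \cite{mmw}. Let $y\in K^c$, let $r\le|y|/4$ be large, and take the disc provided by (A1). From any point of $B(y,r+1)$ there is a path of two segments in $B(y,3r/2)$ whose second segment has length $r/5$, is normal to the disc, and has the centre of the disc as its midpoint.

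Brownian motion follows this path to within $c_0r/100$ with probability bounded below. So does the interpolated simple random walk, by the invariance principle; the bound is uniform because the rescaled paths form a compact family. On this event the process meets $K^c$. By (A2) the walk, if still alive, is then killed within a bounded number of steps with probability bounded below. Hence $Z$ is killed before leaving $B(y,2r)$ with probability at least $c$.

For (i) we may assume $1+\delta(x)\le s/10$. Take $y\in K^c$ nearest to $x$, and apply this bound at the dyadic radii between $C(1+\delta(x))$ and $s/4$. For (ii), let $t$ be large. The connected annulus $\{t/2<|x|<2t\}$ contains a disc in $K^c$ of radius $ct$, centred within $t/4$ of the sphere $\{|x|=t\}$. The same argument shows that $Z$, started within distance $1$ of that sphere, is killed in the annulus with probability at least $c$. Now iterate over dyadic $t$.
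\end{proof}

For Brownian motion, scaling removes the lower bounds on $s$ and $r$, and replaces $1+\delta$ by $\delta$. In particular $\partial K$ is regular for the Dirichlet problem, and $H$ is continuous on $\X\setminus\{0\}$.

\begin{lemma}\label{sep}
There is $q'>q$ with the following property. Let $f$ be a bounded measurable function on $\Sigma$. For $|x|\ge1$, let $h(x)$ be the expected value of $f$ at the point where Brownian motion from $x$ first hits the unit sphere, counting zero if it meets $K^c$ first or never hits the sphere. Then
\[
|h(x)-\langle f,m\rangle H(x)|\le C\|f\|_\infty|x|^{-q'}\qquad(|x|\ge2).
\]
\end{lemma}

\begin{proof}
Let $(\lambda_j,m_j)$ be the Dirichlet eigenpairs of $\Sigma$, and let $q_j>0$ solve $q_j(q_j-d+2)=\lambda_j$. Separation of variables gives $h(r\,\cdot)=\sum_jr^{-q_j}\langle f,m_j\rangle m_j$ in $L^2(\Sigma)$. Since $\Sigma$ is connected, $q':=q_2>q_1=q$. So $(h-\langle f,m\rangle H)(r\,\cdot)$ has $L^2(\Sigma)$ norm at most $r^{-q'}\|f\|_2$. The function $|h-\langle f,m\rangle H|$ is continuous and subharmonic on $\{|x|>1\}$, and the mean value inequality on $B(x,|x|/4)$ gives the result.
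\end{proof}

We also use two standard facts about $\Z^d$; see \cite[Chapters 4 and 6]{ll}. First, if $|f|\le M$ and $|\Delta_1f|\le M'$ on $B(x,r)$, with $r\ge2$, then
\begin{equation}\label{diff}
|f(y)-f(x)|\le C(M/r+rM')\qquad(y\sim x).
\end{equation}
Second, there is a function $\Phi$ with $\Delta_1\Phi=-\1_{\{0\}}$ and $|\nabla\Phi(e)|\le C(1+|e_-|)^{1-d}$. For $d\ge3$ it satisfies $0<\Phi(x)\le C(1+|x|)^{2-d}$, and for $d=2$ it satisfies $\Phi(x)=-\frac1{2\pi}\log(1+|x|)+O(1)$.

\section{General cones: proofs of Theorems \ref{main} and \ref{abelian}}\label{general}

\subsection{Overview and statement of the Green function estimate}

Define
\[
G=\frac1{2d}\sum_{k\ge0}P^k,\qquad g(x)=\sum_y\sigma(y)G(y,x).
\]
If no mass ever settled, the mean odometer would be $ng$. The next result determines its behaviour and defines the constant $a$ in (\ref{scale}).

\begin{lemma}\label{green}
There are $a,\kappa\in(0,\infty)$ such that $g(x)=aH(x)+O(|x|^{-q-\kappa})$ as $|x|\to\infty$ in $\LL$.
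\end{lemma}

Write $R=R_n$. Since $d+p=q+2$, the lemma gives
\begin{equation}\label{ng}
R^{-2}ng([Rx])\to H(x)\quad\text{uniformly on }\{|x|\ge\rho\},\text{ for every }\rho>0.
\end{equation}
We prove Lemma \ref{green} in Section \ref{sgreen}. In Section \ref{sodo} we show that $u$ differs from $ng$ by the potential of the settled mass, up to a small error. Section \ref{skey} contains the estimate that turns a small odometer into a zero one. These results give subsequential limits in Section \ref{slim}, and it then remains to prove that the limit is unique.

\subsection{The Green function: proof of Lemma \ref{green}}\label{sgreen}

The quantity $2d\,g(x)$ is the expected number of visits to the sources by the reversed walk from $x$. That walk has a positive chance of being killed before returning to a source, so $g$ is bounded. Also $P^\top g\le g$, with equality away from the sources. Put $M(r)=\sup_{|x|\ge r}g(x)$.

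\medskip\noindent\emph{Step 1: comparison with a harmonic function.}
Let $r$ be large, and write $M=M(r/2)$, $\ell=r^{3/4}$ and $\eps=\gamma/8$. By optional stopping and Lemma \ref{exit}, every site with $|x|\ge3r/4$ satisfies
\begin{equation}\label{small}
g(x)\le Cr^{-\eps}M\quad\text{if }\delta(x)\le3r^{7/8}\text{ or }|x|\ge r^{5/4}/2.
\end{equation}
If instead $\delta(x)\ge r^{7/8}$, then $\Delta_1g=0$ on $B(x,r^{7/8}/2)$. Applying (\ref{diff}) in that case and (\ref{small}) otherwise, we see that $g$ oscillates by at most $Cr^{-\eps}M$ on every ball of radius $\ell$ centred in $\{|x|\ge4r/5\}$.

Fix a smooth probability density $\chi$ supported in the unit ball. For $x\in\X$ with $|x|\ge4r/5$, set
\[
\tilde g(x)=\ell^{-d}\sum_yg(y)\chi((x-y)/\ell).
\]
The weights sum to $1+O(1/\ell)$, so $|\tilde g-g|\le Cr^{-\eps}M$ at sites. Where $\delta(x)>2\ell$ we have $\Delta_1\tilde g(x)=0$. The fourth derivatives of $\tilde g$ are $O(\ell^{-4}M)$, so Taylor's theorem gives $|\Delta\tilde g|\le Cr^{-3}M$ on
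\[
U=\{x: r<|x|<r^{5/4},\ \delta(x)>2\ell\}.
\]

Let $h$ be the function of Lemma \ref{sep}, rescaled to the sphere of radius $r$, with boundary data $\tilde g$. We claim that $|h-\tilde g|\le Cr^{-\eps}M$ on $\{|x|\ge r\}\setminus U$. On the part of that sphere inside $K$ the two functions agree. If $|x|\ge r^{5/4}$, both are small by (\ref{small}) and Lemma \ref{exit}(ii). If $\delta(x)\le2\ell$, Brownian motion leaves $B(x,r^{7/8})$ alive with probability at most $Cr^{-\eps}$, and $\tilde g\le Cr^{-\eps}M$ on that ball, so again both are small.

The maximum principle in $U$, with the barrier $Cr^{-3}M(r^{5/2}-|x|^2)$, extends the claim to $U$. Lemma \ref{sep} now gives a number $a_r$ with $0\le a_r\le Cr^qM(r/2)$ such that
\begin{equation}\label{rec}
|g(x)-a_rH(x)|\le CM(r/2)\bigl[(r/|x|)^{q'}+r^{-\eps}\bigr]\qquad(|x|\ge2r).
\end{equation}

\noindent\emph{Step 2: convergence of the coefficient.}
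By (\ref{rec}), $M(\Lambda r)\le C(\Lambda^{-q}+r^{-\eps})M(r/2)$ for $\Lambda\ge2$. Given $\kappa>0$, fix $\Lambda$ with $2C\Lambda^{-q}\le(2\Lambda)^{-q+\kappa}$ and iterate. This gives $M(r)=O(r^{-q+\kappa})$.

Choose $s\in(0,1)$ with $sq'\le(1-s)\eps$, and put $\kappa=s(q'-q)/2$. Taking $r=t^{1-s}$ in (\ref{rec}) and writing $a(t)=a_r$, we obtain
\[
|g(x)-a(t)H(x)|\le Ct^{-q+sq+\kappa-sq'}=Ct^{-q-\kappa}\qquad(t\le|x|\le4t).
\]
Compare the estimates for $t$ and $2t$ at the site $[3tx_0]$, for a fixed $x_0\in\Sigma$. They give $|a(2t)-a(t)|\le Ct^{-\kappa}$. Hence $a(2^j)=a+O(2^{-j\kappa})$ for some $a\ge0$, and $g=aH+O(|x|^{-q-\kappa})$.

\medskip\noindent\emph{Step 3: positivity.}
Fix a small closed ball $B\subset K\cap\{|x|<1\}$. The probability that Brownian motion from $x\in K$ hits the interior of $B$ before leaving $K$ is positive. By Lemma \ref{sep}, it is at least $c\Lambda^{-q}$ for $x\in\Lambda B$ and large $\Lambda$. Fix such a $\Lambda$ with $c\Lambda^{-q}\ge2\Lambda^{-q-\kappa/2}$.

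By the invariance principle and (A2), for all large $r$ the reversed walk from any site of $\Lambda rB$ reaches $rB$ alive with probability at least $\Lambda^{-q-\kappa/2}$. Since $P^\top g\le g$,
\[
\min_{\Lambda rB\cap\LL}g\ \ge\ \Lambda^{-q-\kappa/2}\min_{rB\cap\LL}g.
\]
The minimum on the right is positive for large $r$, by (A3) and the connectedness of $K$. Iterating, we see that $g$ is not $O(|x|^{-q-\kappa})$. Therefore $a>0$. \qed

\subsection{The odometer and the potential of the cluster}\label{sodo}

We do not yet know that the cluster has radius $O(R)$, so we confine it. For fixed $L\ge4$, the \emph{confined model} is obtained by adding to $\E$ every edge with an end outside $B(0,LR)$. It uses the same random steps, rotors or toppling order as the original model. In this subsection and the next, $u,\eta,\nu,\theta$ refer to the confined model.

Let $P_L,G_L,g_L$ be the analogues of $P,G,g$. For $|z|<LR$ put
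\[
v(z)=ng_L(z)-\sum_x\eta(x)G_L(x,z).
\]
We have $0\le g-g_L\le M(LR)$ and $0\le\eta\le2d$. Also $\sum_xG_L(x,z)\le CR^2$, by the bound on the mean exit time of a ball. Using (\ref{ng}), we deduce
\begin{equation}\label{vb}
ng-CR^2\le v\le ng.
\end{equation}
Furthermore $2d(P_L^\top-I)v=\eta-n\sigma$ in the ball, so
\begin{equation}\label{veq}
\Delta_1v(z)=\eta(z)\quad\text{if }\delta(z)>b,\ |z|<LR-1\text{ and }\sigma(z)=0.
\end{equation}

\begin{lemma}\label{odo}
Fix $L$ and $\rho>0$. In each model, a.s.\ for all large $n$, we have $|u(z)-v(z)|\le R^{3/2}$ at every site with $\rho R\le|z|<LR$.
\end{lemma}

\begin{proof}
Put $f=G_L(\cdot,z)$, so that $2d(P_L-I)f=-\1_{\{z\}}$. Let $\nabla'f(e)$ equal $-f(e_-)$ if $e$ is absorbing, and $\nabla f(e)$ otherwise. A unit of mass sent along $e$ changes the $f$-weighted surviving mass by $\nabla'f(e)$. Hence $\sum\eta f=ng_L(z)+\sum_eN(e)\nabla'f(e)$, which rearranges to
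\[
u(z)-v(z)=\sum_e\theta(e)\nabla'f(e).
\]
For the sandpiles this is zero.

For the rotor-router model its modulus is at most $\sum_e|\nabla'f(e)|$, a bound of the type used in \cite{hp}. Comparison with simple random walk in a ball gives $f(x)\le C(1+|\bar x-\bar z|)^{2-d}\log R$. For $x\ne z$, the identity $P_Lf(x)=f(x)$ implies
\[
\sum_{e_-=x}(\nabla'f(e))^2=2d(P_L-I)(f^2)(x)\le\Delta_1(f^2)(x).
\]
Multiply by a smooth non-negative cut-off that equals $1$ on $\{\ell\le|\bar x-\bar z|\le2\ell\}$, vanishes off $\{\ell/2\le|\bar x-\bar z|\le3\ell\}$, and has second differences $O(\ell^{-2})$. Summing by parts, we find that the sum of $(\nabla'f)^2$ over edges starting in the first annulus is at most $C\ell^{2-d}\log^2R$. By Cauchy--Schwarz, the corresponding sum of $|\nabla'f|$ is at most $C\ell\log R$. Summing over dyadic $\ell\le2LR$ gives $|u(z)-v(z)|\le CR\log R$.

For IDLA we use the device of \cite{lbg}. Let each particle continue as a ghost after it settles, until it is killed. Then $2d\,u(z)=S-S'$, where $S$ counts all visits to $z$ by the $n$ complete walks, and $S'$ counts visits from the times of settling onwards. The variable $S$ is a sum of independent terms, with mean $2d\,ng_L(z)$. Given the cluster, $S'$ is a sum of independent terms, with mean $2d\sum_x\eta(x)G_L(x,z)$. In the folded case the same formulae hold for the reflected walks, by symmetry. Both means are $O(R^2)$.

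Each summand $Y$, conditioned to be positive, is geometric with mean at most $J=C\log R$. So $\mathbb E[Y^k]\le k!\,J^{k-1}\mathbb E[Y]$. By Bernstein's inequality, each of $S,S'$ deviates from its mean by more than $R^{3/2}$ with probability at most $2\exp(-cR/\log R)$. A union bound over $z$ and the Borel--Cantelli lemma finish the proof.
\end{proof}

\subsection{Key estimate}\label{skey}

\begin{lemma}\label{key}
There is $\eps_0>0$, depending only on $d$, such that for each fixed $L$ the following holds in each model, a.s.\ for all large $n$. If $z$ is a site, $R^{1/2}\le s\le|z|/2$, and $u\le\eps_0s^2$ on $B(z,s)$, then $u(z)=0$.
\end{lemma}

\begin{proof}
We may assume $|z|<LR$. In this proof $c$ and $C$ depend only on $d$.

\medskip\noindent\emph{Step 1: halving the radius.}
Consider a site $y$ with $|y|\le2LR$ and a power of two $\ell$ with $R^{1/8}\le\ell\le|y|/2$. We show that, for a small $\eps=\eps(d)\in(0,1)$, a.s.\ for all large $n$ and all such $y,\ell$,
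\begin{equation}\label{half}
u\le\eps\ell^2\text{ on }B(y,\ell)\quad\Longrightarrow\quad u\le\eps(\ell/2)^2\text{ on }B(y,\ell/2).
\end{equation}

We use two kinds of test function. Choose $f$ with $0\le f\le1$, equal to $1$ on $B(y,4\ell/5)$ and supported in $B(y,9\ell/10)$, with $|\nabla f|\le C/\ell$ and $|\Delta_1f|\le C/\ell^2$. For each site $x\in B(y,\ell/2)$, let $f_x$ be $\Phi(\cdot-x)$ times a smooth cut-off that equals $1$ on $B(x,\ell/10)$ and is supported in $B(x,\ell/5)$. When $d=2$, first add $\frac1{2\pi}\log\ell+C$ to $\Phi$. Then
\[
f_x\ge0,\qquad|\Delta_1f_x+\1_{\{x\}}|\le C\ell^{-d}\1_{B(y,3\ell/4)},\qquad|\nabla f_x(e)|\le C(1+|e_--x|)^{1-d}.
\]
We claim that, a.s.\ for all large $n$, whenever $u\le\ell^2$ on $B(y,\ell)$ we have
\begin{equation}\label{theta}
|\Theta(f)|\le\ell^{d-1/2},\qquad|\Theta(f_x)|\le\ell^{3/2}.
\end{equation}
For the sandpiles $\Theta=0$. For the rotor-router model the two quantities are $O(\ell^{d-1})$ and $O(\ell)$.

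For IDLA, $\Theta(f)$ is the final value of a martingale indexed by the steps of the particles. A step along $e$ contributes $f(e_+)$ minus the average of $f$ over the neighbours of $e_-$; in the folded case we add the mirror-image term. The increments are bounded by $C$, and the total conditional variance $V$ is at most $C\sum_eu(e_-)(\nabla f(e))^2$. The same is true for $f_x$. Freedman's inequality \cite{fr} states that for such a martingale
\[
\mathbb P[\,|\Theta|\ge t,\ V\le V_0\,]\le2\exp\{-t^2/(2V_0+2Ct)\}.
\]
When $u\le\ell^2$ on $B(y,\ell)$, we have $V\le C\ell^d$ for $f$ and $V\le C\ell^2\log\ell$ for $f_x$. So each bound in the claim fails with probability at most $2\exp(-c\ell/\log\ell)$. The number of triples $(y,\ell,x)$ is polynomial in $n$, and the claim follows from the Borel--Cantelli lemma.

Now suppose that $u\le\eps\ell^2$ on $B(y,\ell)$. This ball contains no source when $n$ is large. By (\ref{weak}) and (\ref{theta}),
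\[
\nu(B(y,4\ell/5))\le\sum\nu f\le C\eps\ell^d+\ell^{d-1/2}\le C\eps\ell^d.
\]
By Lemma \ref{trace}, $u$ is then positive at no more than $C\eps\ell^d$ sites of $B(y,3\ell/4)$. Next apply (\ref{weak}) to $f_x$. The left side is non-negative, so
\[
u(x)\le C\ell^{-d}\sum_{B(y,3\ell/4)}u+\ell^{3/2}\le C\eps^2\ell^2+\ell^{3/2}.
\]
If $C\eps\le1/8$ and $n$ is large, this proves (\ref{half}).

\medskip\noindent\emph{Step 2: from small to zero.}
Put $\eps_0=\eps/16$. For each site $y\in B(z,s/2)$, start from the power of two in $(s/4,s/2]$ and iterate (\ref{half}) until $\ell<R^{1/8}$. This shows that $u\le R^{1/4}$ on $B(z,s/2)$.

Let $Q_j$ be the cube of sites at sup-norm distance at most $j$ from $z$. By (\ref{flow}), $\nu(Q_j)$ is at most the mass sent into $Q_j$ from $Q_{j+1}\setminus Q_j$. Hence, for $1\le j\le cs$, Lemma \ref{trace} gives
\begin{align*}
\nu(Q_j)&\le2dR^{1/4}\,\#\{x\in Q_{j+1}\setminus Q_j:u(x)>0\}\\
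&\le CR^{1/4}\bigl(\nu(Q_{j+2})-\nu(Q_{j-1})\bigr).
\end{align*}
Therefore $\nu(Q_{j+2})\ge(1+cR^{-1/4})\nu(Q_{j-1})$. If $u(z)>0$ then $\nu(Q_1)\ge1$, and since $s\ge R^{1/2}$, iteration gives $\sum\nu\ge\exp(cR^{1/4})$. For large $n$ this contradicts $\sum\nu\le2n$.
\end{proof}

\subsection{Subsequential limits and proof of Theorem \ref{main}}\label{slim}

We return to the original models.

\begin{lemma}\label{compact}
In each model, a.s., the sets $A_n/R$ are uniformly bounded, and every subsequence has a further subsequence along which the following hold for some $1$-admissible $w$ and some $\mu\in L^\infty$:
\begin{itemize}
\item[(i)] $R^{-2}u_n([Rx])\to w(x)$ uniformly on $\{|x|\ge\rho\}$, for every $\rho>0$;
\item[(ii)] $A_n/R\to\{w>0\}$;
\item[(iii)] $\eta_n([R\,\cdot\,])\to\mu$ weak-$*$, with $\Delta w=\mu$ in $K$ and $\mu=0$ a.e.\ off $K$.
\end{itemize}
\end{lemma}

\begin{proof}
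By (\ref{ng}), (\ref{vb}) and Lemma \ref{odo}, the confined odometer is eventually at most $C_0R^2$ on $\{|z|\ge R\}$, where $C_0$ does not depend on $L$. Fix $L\ge4$ with $\eps_0(L/4)^2\ge C_0$. Lemma \ref{key}, with $s=LR/4$, shows that $u(z)=0$ whenever $|z|\ge LR/2$. So for all large $n$ the added absorbing edges are never used, and the confined and original models coincide.

Work on the event where Lemma \ref{key} holds and Lemma \ref{odo} holds for all rational $\rho$. By (\ref{diff}), (\ref{vb}) and (\ref{veq}), the functions $R^{-2}v(R\,\cdot)$ are uniformly bounded and uniformly Lipschitz on compact subsets of $K\cap B(0,L)$. By the Arzel\`a--Ascoli theorem and Lemma \ref{odo}, a subsequence of $R^{-2}u_n([R\,\cdot\,])$ converges locally uniformly in $K$ to a continuous $w\ge0$ that vanishes outside $B(0,L/2)$. We may also assume that $\eta_n([R\,\cdot\,])\to\mu$ weak-$*$. Summation by parts in (\ref{veq}) gives $\Delta w=\mu$ in $K$.

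Extend $w$ by zero off $K$. From (\ref{ng}) and (\ref{vb}) we get $H-C\le w\le H$. Since $H$ is continuous and vanishes off $K$, the function $w$ is $1$-admissible. For the same reason, the bound $0\le u\le ng+R^{3/2}$ makes the convergence uniform on $\{|x|\ge\rho\}$. This proves (i) and the inner inclusion in (ii).

For the outer inclusion, note that $0$ lies in the closure of $\{w>0\}$, because $w\ge H-C$. Suppose that $z/R$ is at distance at least $\eps/2$ from $\{w>0\}$. Then $|z|\ge\eps R/2$, and by (i) we have $u=o(R^2)$ on $B(z,\eps R/4)$, uniformly in $z$. Lemma \ref{key} gives $u(z)=0$. Every site of $A_n$ is a source or has a neighbour where $u>0$, so (ii) follows. Finally, (ii) implies that $\mu=0$ a.e.\ off the closure of $K$, and $|\partial K|=0$.
\end{proof}

\begin{lemma}\label{compare}
If $w_1,w_2$ solve (\ref{obs}), $w_j$ is $k_j$-admissible, and $k_1\le k_2$, then $w_1\le w_2$.
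\end{lemma}

\begin{proof}
On the bounded open set $\{w_1>w_2\}\subset K$ we have $\Delta w_1=1\ge\Delta w_2$. So $w_1-w_2$ is subharmonic there. It is bounded above, and it vanishes at every boundary point other than $0$. A point is polar when $d\ge2$, so the maximum principle shows that the set is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take a limit $(w,\mu)$ from Lemma \ref{compact}. In the three models concerned, $\eta_n=1$ wherever $u_n>0$. Hence $\mu=1$ a.e.\ on $\{w>0\}$. Since $\Delta w$ is bounded, $w\in W^{2,s}_{\rm loc}(K)$ for every $s<\infty$, and so $\Delta w=0$ a.e.\ on $K\cap\{w=0\}$. Thus $\mu=\1_{\{w>0\}}$, and $w$ solves (\ref{obs}).

By Lemma \ref{compare} there is only one $1$-admissible solution. The whole sequence therefore converges, which proves (i) and (ii). Part (iii) follows by integrating $\eta_n([R\,\cdot\,])$ over a large ball. Lastly, $\lambda^2w(\cdot/\lambda)$ is a $\lambda^{q+2}$-admissible solution with positivity set $\lambda D$. So Lemma \ref{compare} gives $\lambda D\subset D$ for $\lambda<1$.
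\end{proof}

\subsection{Proof of Theorem \ref{abelian}}

Let $w_1,w_2$ be two limits given by Lemma \ref{compact} for the Abelian sandpile, possibly for different choices of $(\E,o)$. It suffices to show that $w_1\le w_2$. We suppose otherwise and follow the strategy of \cite{ps,lps}.

We use the least action principle \cite{flp}: if $u':\LL\to\{0,1,2,\dots\}$ satisfies
\begin{equation}\label{lap}
n\sigma+2d(P^\top-I)u'\le2d-1,
\end{equation}
then $u_n\le u'$. This holds with absorbing edges too, since by (\ref{lap}) the first toppling to take a count above $u'$ would occur at a site with at most $2d-1$ grains.

\medskip\noindent\emph{Step 1: a point where the Hessians are ordered.}
The function $w_1-w_2$ is bounded, vanishes on $K^c\setminus\{0\}$, and has bounded Laplacian in $K$. Stop Brownian motion on leaving $K\cap B(0,\rho)$. Lemma \ref{exit}(ii) then gives
\[
|w_1(x)-w_2(x)|\le C(|x|/\rho)^\gamma+C\rho^2\qquad(|x|<\rho).
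\]
So $w_1-w_2\to0$ at the apex. Let $B(0,L)$ contain both supports, and take $\eps>0$ with $\eps L^2<\max(w_1-w_2)$. Then $f=w_1-w_2+\eps|x|^2$ attains its maximum over the closure of this ball at a point of $K$ where $w_1>w_2$.

Bony's maximum principle \cite{bony} states that if $f\in W^{2,s}_{\rm loc}$, $s>d$, has a local maximum, then $\{D^2f\le\eps I\}$ has positive measure in every neighbourhood of that point. Functions in $W^{2,s}_{\rm loc}$ also have second-order Taylor expansions almost everywhere. We may therefore choose $x_0\in K$ at which $w_1(x_0)>0$, both $w_j$ have such expansions, and their Hessians satisfy $S_1\le S_2-\eps I$. Put
\[
T(x)=\tfrac12\,x\cdot S_2x-\tfrac\eps4|x|^2.
\]

\noindent\emph{Step 2: an integer function close to $T$.}
We construct $\psi:\Z^d\to\Z$ with $\Delta_1\psi\le2d-1$ and $\psi-T$ bounded. Take $\rho_0$ small, and then $n$ large along the subsequence defining $w_2$. Put $\rho=\rho_0R$ and $h(x)=u_n([Rx_0]+x)$. On $\{|x|\le\rho\}$ the function $h$ is integer-valued, satisfies $\Delta_1h\le2d-1$, and is within $\eps\rho^2/64$ of $\frac12x\cdot S_2x$ plus an affine function.

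For each $y\in\Z^d$ we can add to $h(\cdot-y)$ an affine function with integer coefficients, obtaining $h_y$ with
\[
\bigl|h_y(x)-T(x)-\tfrac\eps4|x-y|^2\bigr|\le\eps\rho^2/32\qquad(|x-y|\le\rho).
\]
Indeed, rounding the slope and the value at $y$ costs only $O(\rho)$. Define
\[
\psi(x)=\min\{h_y(x):|x-y|\le\rho\}.
\]
Taking $y=x$ shows that $|\psi-T|\le\eps\rho^2/32$, and that every minimizer $y$ satisfies $|x-y|\le\rho/2$. For such a $y$ we have $\psi\le h_y$ at the neighbours of $x$, with equality at $x$. Hence $\Delta_1\psi(x)\le\Delta_1h_y(x)\le2d-1$.

\medskip\noindent\emph{Step 3: contradiction.}
Let $l$ be the first-order Taylor polynomial of $w_1(x_0+\cdot)$. Then
\[
w_1(x_0+x)\le l(x)+T(x)-\tfrac\eps4|x|^2+o(|x|^2).
\]
For small $\rho_1$, the function $k=l+T-\eps\rho_1^2/8$ is therefore positive on $\{|x|\le\rho_1\}$. It is smaller than $w_1(x_0+\cdot)$ at $0$, and larger on $\{|x|=\rho_1\}$.

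Take $n$ large along the subsequence defining $w_1$. Adding an integer affine function to $\psi$ gives $\psi_n(x)=R^2k(x/R)+O(R)$ for $|x|\le\rho_1R$. Define
\[
u'=\min\{u_n,\ \psi_n(\cdot-[Rx_0])\}\quad\text{on }B([Rx_0],\rho_1R),
\]
and $u'=u_n$ elsewhere. Then $u'$ is a non-negative integer function, it equals $u_n$ within distance $2$ of the boundary of this ball, and it is smaller than $u_n$ at the centre.

At a site where $u'=u_n$, condition (\ref{lap}) holds because $u'\le u_n$ everywhere. At any other site it holds because $\Delta_1\psi_n\le2d-1$, and there are no sources or absorbing edges nearby. This contradicts the least action principle. \qed

\section{Planar case: proofs of Theorems \ref{wedge} and \ref{mixed}}\label{planar}

\subsection{Overview}

Let $K=\{|\varphi|<\alpha\}\subset\X$ with $0<\alpha\le2\pi$. Here $q=p=1/\beta$, and on $K$ the function $H(z)$ is a positive multiple of $\re z^{-p}$. We first show that $F$ maps the half-plane onto a star-shaped domain, whose free boundary sweeps out area at a constant rate. We then integrate the associated Hele-Shaw pressure over dilations to construct a solution of (\ref{obs}). Lemma \ref{compare} identifies it with the limit of the lattice models.

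\subsection{The conformal map}

\begin{lemma}\label{map}
The function $F$ extends continuously to $\{\re\zeta\ge0\}$. Put $\Gamma(\xi)=F(i\xi)$ for $|\xi|\le1$. There is $W>0$ such that $\im(\overline\Gamma\,\Gamma')=-W$ on $(-1,1)$. With its argument measured continuously from the positive axis, $F$ maps $\{\re\zeta>0\}$ conformally onto
\[
\Omega=\{\lambda\Gamma(\xi):0<\lambda<1,\ |\xi|<1\}\subset K.
\]
\end{lemma}

\begin{proof}
We have
\[
\frac{\partial}{\partial t}\,\frac{(1-t^2)^{\beta+1}}{(\zeta-it)^{\beta+1}}
=i(\beta+1)\frac{(1-t^2)^\beta}{(\zeta-it)^{\beta+2}}\bigl[1+\zeta^2-(\zeta-it)^2\bigr].
\]
Integrating over $[-1,1]$ gives
\begin{equation}\label{ode}
(1+\zeta^2)F''=\beta(\beta+1)F.
\end{equation}
Hence $F$ continues analytically across the imaginary axis except at $\pm i$. These are regular singular points with exponents $0$ and $1$, so $F$ is continuous there. From (\ref{F}), with $c_\beta=\int_{-1}^1(1-t^2)^\beta\ud t$,
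\begin{align}
F(\zeta)&=c_\beta\zeta^{-\beta}\bigl(1+O(|\zeta|^{-1})\bigr)\qquad(\zeta\to\infty),\label{inf}\\
F(\pm i\xi)&=e^{\mp i\alpha}\int_{-1}^1\frac{(1-t^2)^\beta}{(\xi-t)^\beta}\ud t\qquad(\xi\ge1).\label{side}
\end{align}
The last integral is positive and decreases strictly to $0$.

Let $\re\zeta_0\ge0$ and $\zeta_0\ne\pm i$. Integrate the derivative of $\overline FF'$ along the half-line $\zeta=\zeta_0+x$, $x>0$. By (\ref{ode}),
\[
-\overline{F(\zeta_0)}F'(\zeta_0)=\int_0^\infty\Bigl(|F'(\zeta)|^2+\beta(\beta+1)\frac{|F(\zeta)|^2}{1+\zeta^2}\Bigr)\ud x.
\]
If $\zeta_0$ is real, the right side is positive. Otherwise its imaginary part is non-zero, because $\im(1+\zeta^2)$ has a fixed sign on the half-line. Together with (\ref{side}), this shows that $F$ has no zeros in the closed half-plane. It also shows that $W:=-F(0)F'(0)>0$.

By (\ref{ode}), $\Gamma''/\Gamma$ is real on $(-1,1)$. So $\im(\overline\Gamma\,\Gamma')$ is constant, and its value at $0$ is $-W$. Take the branch of $\log F$ that is real on the positive axis. By (\ref{inf}) and (\ref{side}), $\arg F=\mp\alpha$ on $\pm i[1,\infty)$. Since $(\arg\Gamma)'=-W/|\Gamma|^2$, the argument of $\Gamma$ decreases strictly from $\alpha$ to $-\alpha$.

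It follows that $F^p=\exp(p\log F)$ maps the boundary of the half-plane, including $\infty$, injectively onto a Jordan curve. This curve consists of a segment of the imaginary axis and a polar graph in the right half-plane. By the argument principle, $F^p$ maps the half-plane conformally onto the interior of the curve. Raising to the power $\beta$ proves the lemma.
\end{proof}

\subsection{Proofs of Theorems \ref{wedge} and \ref{mixed}}

Define $\Pi=\re F^{-1}$ on $\Omega$, and $\Pi=0$ elsewhere. This function is continuous on $\X\setminus\{0\}$ and positive exactly on $\Omega$. By (\ref{inf}), $\Pi(z)-c_\beta^{\,p}\re z^{-p}$ is bounded on $K$. For $f\in C_c^\infty(K)$, a conformal change of variables and integration by parts give
\begin{equation}\label{pres}
\int\Pi\,\Delta f=\int_{\{\re\zeta>0\}}(\re\zeta)\,\Delta(f\circ F)=\int_{-1}^1f(\Gamma(\xi))\ud\xi.
\end{equation}
Now put
\[
\hat w(z)=W\int_0^1\lambda\,\Pi(z/\lambda)\ud\lambda.
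\]
Since $\Omega$ is star-shaped, $\{\hat w>0\}=\Omega$. The difference $\hat w(z)-Wc_\beta^{\,p}(p+2)^{-1}\re z^{-p}$ is bounded on $K$, so $\hat w$ is $k$-admissible for some $k>0$. Applying (\ref{pres}) to $f(\lambda\,\cdot)$, we obtain
\[
\int\hat w\,\Delta f=\int_0^1\!\!\int_{-1}^1f(\lambda\Gamma(\xi))\,\lambda W\ud\xi\ud\lambda=\int_\Omega f.
\]
The last equality holds because $(\lambda,\xi)\mapsto\lambda\Gamma(\xi)$ is a bijection onto $\Omega$ whose Jacobian has modulus $\lambda W$.

Thus $\hat w$ solves (\ref{obs}). By Lemma \ref{compare}, $\hat w=\lambda^2w(\cdot/\lambda)$, where $\lambda^{p+2}=k$ and $w$ is the $1$-admissible solution. Hence $\Omega=\lambda D$, which proves Theorem \ref{wedge}.

For Theorem \ref{mixed}, the arguments of Section \ref{general} apply to the lifted models and give convergence in the doubled wedge. Restricting to $\{0<\varphi<\alpha\}$ recovers the reflected models. Finally, $F$ commutes with reflection in the real axis and sends $-i[1,\infty)$ to the side $\varphi=\alpha$. So the part of $\Omega$ with $\varphi>0$ is $F(\{\re\zeta>0,\ \im\zeta<0\})$. \qed

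\end{document}
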